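# The merging of the conical points in the ferroelectric six-vertex model

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the free energy of the ferroelectric six-vertex model near its conical points, uniformly in the temperature up to and including $T_c$, where the two points merge. Starting from the exact solution of Sutherland, Yang, and Yang, we show that for all $T<T_c$ the singular part of the free energy is given by a single scaling function. The exponent $5/2$ found by Bukman and Shore holds only within a distance of order $(T_c-T)^{3/2}$ of the coexistence region, and crosses over to $2$ further out. Outside this window we find the first two terms of the free energy in closed form. At $T_c$ they give an explicit singularity $|x-y|^3$ in the polarizations $x$ and $y$. All expansions come with proved error bounds.

## 1 Introduction

The six-vertex model in arbitrary fields was solved by Sutherland, Yang, and Yang [1], and a detailed derivation was given by Nolden [2]. Its free energy as a function of the fields is also the equilibrium shape of a crystal [3]. Bukman and Shore [4] showed that in the low-temperature ferroelectric regime this shape has two conical points. A whole curve of polarizations coexists in each of them, and near this curve the free energy $F(x,y)$ has a singularity with exponent $5/2$. Their expansion is made at fixed $T<T_c$, and it is not uniform as $T\to T_c$. At $T_c$ they could not calculate the leading coefficient, and they left open whether any singularity survives.

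Later work has exploited the fact that the transfer matrix is stochastic at the conical points. Aggarwal [5] proved that there are no pure states inside the coexistence region. Kim [6] calculated finite-size crossover functions for the associated spin chain, and recovered the bulk singularity at fixed asymmetry. For the weakly asymmetric exclusion process, Bodineau and Derrida [7] found the Gaussian cost of a current fluctuation from hydrodynamics. For the symmetric process, Appert-Rolland, Derrida, Lecomte, and van Wijland [8] inferred a cubic singularity from the large-argument limit of a finite-size scaling function. To our knowledge, neither the bulk crossover between these regimes nor the singularity of the six-vertex model at $T_c$ has been calculated.

Here we obtain both. The main results are Eq. (23), a scaling law valid at every $T<T_c$ which contains the singularity of ref. [4] as a limit, and Eq. (32), a two-term formula valid through the critical point. As in ref. [4], our input is the exact solution. It rests on the usual assumption that the Bethe roots condense, which we do not prove. Everything after Eqs. (2)–(4) is derived without further assumptions.

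Section 2 recalls the exact solution. In Section 3 we rewrite it on the gap in the distribution of roots and find the scaling function. Section 4 treats the neighborhood of $T_c$, and Section 5 summarizes the results. The longer calculations and the estimates are in the appendices.

## 2 The ferroelectric six-vertex model

We use the notation of ref. [4]. The vertex energies are $-\delta/2\mp(h+v)$, $\delta/2\mp(h-v)$, and twice $-\varepsilon_0$. The polarizations $x,y$ are conjugate to the fields $h,v$. The function $F(h,y)=F(x,y)-hx$ satisfies $dF(h,y)=-x\,dh+v\,dy$. Reversal of all arrows gives $F(-x,-y)=F(x,y)$, so we may take $y>x$.

Let $\eta=e^{\beta\delta}>1$ and $\Delta=\frac12(\eta+\eta^{-1}-e^{2\beta\varepsilon_0})$. For $T<T_c$ we have $\Delta=\cosh\nu$ with $\nu>0$, and $\nu\propto(T_c-T)^{1/2}$ near $T_c$. We put $\phi_0=\nu+\alpha$, where

$$\alpha=\ln\frac{\eta-e^{-\nu}}{\eta-e^{\nu}}=\frac{2\nu}{\eta-1}+O(\nu^3).\tag{1}$$

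For functions on the circle write $\langle f,g\rangle=\frac1{2\pi}\int fg$, without complex conjugation. Let $Pf(u)=\langle K(u-\cdot),f\rangle$, with $K(u)=\sinh2\nu/(\cosh2\nu-\cos u)$. Thus $P$ multiplies the $n$th Fourier coefficient by $e^{-2\nu|n|}$.

The exact solution [1, 2, 4] has two parameters, $-\pi<a<0$ and $|b|>\nu$. The density $R$, taken to be zero outside $I=[a,-a]$, solves

$$(1-P)R=\xi\equiv\frac{\sinh\nu}{\cosh\nu-\cos(u+ib)}\qquad\text{on }I.\tag{2}$$

It determines

$$\tfrac\pi2(1-y)-2i\beta h=p^0(a)+\langle\Theta(a-\cdot),R\rangle,\tag{3}$$

$$-\beta F(h,y)=\pm\tfrac12(\ln\eta+2\beta h)-\langle\Phi^{\rm R,L},R\rangle.\tag{4}$$

Here $\Theta$ is the odd primitive of $K$, and

$$e^{ip^0(u)}=\frac{e^\nu-e^{b-iu}}{1-e^{\nu+b-iu}},\qquad \Phi^{\rm R,L}(u)=\pm\nu+\ln\frac{e^{-iu}-e^{\mp2\nu+\phi_0-b}}{e^{-iu}-e^{\phi_0-b}}.$$

As in ref. [4], the left eigenvalue (lower signs) applies for $\nu<b<\phi_0$, and the right one otherwise. We shall see that the two join analytically.

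We measure the position and the free energy by

$$D=2\,{\rm artanh}\,y-2\,{\rm artanh}\,x-\alpha,\qquad G=\beta F(x,y)+\tfrac12\beta\delta-\tfrac12\nu(y-x).\tag{5}$$

The boundary $\ell_+$ of the coexistence region is the curve $D=0$, and $G$ vanishes on it [4]. We study $D>0$.

Below, $f\lesssim g$ means $|f|\le Cg$, and $f\asymp g$ means that both $f\lesssim g$ and $g\lesssim f$. The constants in Section 3 and Appendix B are absolute.

## 3 Analytic solution for $\Delta>1$

### 3.1 Finding an equation on the gap

Let $J$ be the arc complementary to $I$. We use the coordinate $\theta=u-\pi$ on it, so that $|\theta|\le\epsilon\equiv\pi+a$.

Let $\mathcal L$ annihilate constants and multiply the other Fourier coefficients by $(1-e^{-2\nu|n|})^{-1}$. It is the identity plus a convolution with an analytic kernel, and it is positive definite on functions of zero mean. Hence there are unique functions $w$ and $\mathcal S\psi$, supported on $J$, with

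$$\mathcal Lw={\rm const},\quad\langle w,1\rangle=1;\qquad \mathcal L\,\mathcal S\psi=\psi+{\rm const},\quad\langle\mathcal S\psi,1\rangle=0.\tag{6}$$

The equations are imposed on $J$. The operator $\mathcal S$ is symmetric and preserves parity.

Both objects can be written in terms of the blocks of $P$. Let $f=(1-P_{II})^{-1}1$ on $I$, and $f=0$ on $J$. Then $w=1-(1-P)f$, which equals $1+Pf>0$ on $J$.

Similarly, extend $\psi$ to $I$ by $(1-P_{II})^{-1}P_{IJ}\psi$ and apply $1-P$. This gives $\mathcal S=1-W$, where $W=P_{JJ}+P_{JI}(1-P_{II})^{-1}P_{IJ}$. The kernel of $W$ is positive and symmetric, and $W1=1$. Therefore

$$\langle\varphi,\mathcal S\psi\rangle=\frac12\iint_{J\times J}W(\theta_1,\theta_2)\,[\varphi(\theta_1)-\varphi(\theta_2)]\,[\psi(\theta_1)-\psi(\theta_2)]\,\frac{d\theta_1d\theta_2}{4\pi^2}.\tag{7}$$

Now define

$$A_s(\theta)=\ln(\cosh s+\cos\theta),\qquad L_s(\theta)=\ln\cosh\tfrac12(s-i\theta).\tag{8}$$

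Dots will denote $\partial_s$ and primes $\partial_\theta$. We have $A_s=2\,{\rm Re}\,L_s+\ln2$ and $\dot L_s=iL_s'$. Hence ${\rm Im}\,\dot L_s=A_s'/2$, ${\rm Im}\,L_s'=-\dot A_s/2$, and $A_s''=-\ddot A_s$. With $\tilde s=s-\alpha$, put

$$Y(s)=\langle w,\dot A_s\rangle,\qquad H(s)=-\tfrac12\langle\theta,\mathcal SA_s'\rangle,\qquad\Omega=\langle L_{\tilde s},\mathcal S\dot L_s\rangle.\tag{9}$$

In Appendix A we show that Eqs. (2)–(4) become

$$y=Y(s),\qquad2\beta h=-\nu-H(s),\qquad-\beta F(h,y)=\tfrac12\beta\delta-\tfrac12\nu y+\Omega.\tag{10}$$

Here $s$ takes all real values. Positive $s$ is $b-\nu$, and negative $s$ describes the states with $b=s-\nu$ after reversal of all arrows.

### 3.2 Calculating $x$ and $v$

We need the dependence of these quantities on the endpoints $\theta_\pm=\pm\epsilon$ of $J$. Related identities were used by Noh and Kim [9]. Subscripts $\pm$ will denote values at the endpoints, and $Z=w_\pm$.

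Write $\mathcal L=1+k_c*$, and let $g$ be $\mathcal S\psi$ or $w$. When $\theta_+$ is moved, $g$ changes by the measure $\zeta=\partial g+g_+\delta_{\theta_+}$, which has zero mass. By (6), $\partial g+k_c*\zeta$ is constant on $J$. We pair this with $\mathcal S\varphi$ and use $k_c*\mathcal S\varphi=\varphi-\mathcal S\varphi+{\rm const}$. The result, together with its analogue at $\theta_-$, is

$$\frac{\partial\langle\varphi,g\rangle}{\partial\theta_\pm}=\pm\frac{(\mathcal S\varphi)_\pm\,g_\pm}{2\pi}.\tag{11}$$

Translating $J$ is equivalent to translating $\varphi$ and $\psi$, so

$$\langle\varphi',\mathcal S\psi\rangle+\langle\varphi,\mathcal S\psi'\rangle=\sum_\pm\pm\frac{(\mathcal S\varphi)_\pm(\mathcal S\psi)_\pm}{2\pi},\qquad\langle w,\psi'\rangle=\sum_\pm\pm\frac{Z(\mathcal S\psi)_\pm}{2\pi}.\tag{12}$$

In particular $(\mathcal S\theta)_+=\pi/Z$. For even $\varphi$ and odd $\psi$ it follows that

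$$(\mathcal S\varphi)_+=Z\langle\theta,\mathcal S\varphi'\rangle,\qquad(\mathcal S\psi)_+=\frac\pi Z\langle w,\psi'\rangle.\tag{13}$$

Thus $(\mathcal SL_s)_+=E_s\equiv-ZH(s)-i\pi Y(s)/2Z$, and $(\mathcal SL_s)_-$ is its complex conjugate. Eqs. (11)–(13) now give

$$\partial_\epsilon Y=-\frac{2Z^2}\pi\dot H,\qquad\partial_\epsilon H=\frac\pi{2Z^2}\dot Y.\tag{14}$$

They also give $\partial_\epsilon\Omega={\rm Re}(E_{\tilde s}\dot E_s)/\pi$ and, at fixed $\alpha$, $\partial_s\Omega=-{\rm Im}(E_{\tilde s}\dot E_s)/\pi$. Inserting $E$ and using (14), we find

$$d\Omega=-\tfrac12\left[H(\tilde s)\,dY(s)+Y(\tilde s)\,dH(s)\right].\tag{15}$$

By (14), $(h,y)$ are local coordinates wherever $\dot Y\ne0$. We will see that $\dot Y>0$ in the regions we use. Comparing (10) and (15) with $dF=-x\,dh+v\,dy$ gives

$$x=Y(\tilde s),\qquad2\beta v=\nu+H(\tilde s).\tag{16}$$

This proves the symmetry that was assumed in ref. [4].

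### 3.3 Finding the free energy

From (5) and (10), $G=-\Omega-xH(s)/2$. Separating even and odd parts,

$$\Omega=\tfrac14\langle A_{\tilde s},\mathcal S\dot A_s\rangle-\tfrac12\langle{\rm Im}\,L_{\tilde s},\mathcal SA_s'\rangle.$$

By (12) and (13), the last bracket equals $\frac12\langle\dot A_{\tilde s},\mathcal SA_s\rangle+xH(s)$. The terms containing $H$ cancel, and

$$G=\tfrac14\left[\langle A_s,\mathcal S\dot A_{\tilde s}\rangle-\langle\dot A_s,\mathcal SA_{\tilde s}\rangle\right].\tag{17}$$

So $x$, $y$, and $G$ are all expressed exactly through even functions on the gap.

### 3.4 Finding the scaling function

We now take $\epsilon$ small, with no condition on $\nu$, $\alpha$, or $s$. Write $C=\cosh s$, $z=\cos\theta$, and $\tau=\tanh(s/2)$, so that $\dot\tau=1/(C+1)=(1-\tau^2)/2$. In this subsection $\simeq$ means equality up to a factor $1+O(\epsilon^2)$. Define

$$M=\langle w,\theta^2\rangle,\qquad V=\langle\theta^2,\mathcal S\theta^2\rangle,\qquad\Gamma=\frac{2\dot Y}{1-Y^2}-1.$$

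On $J$ we have $1\pm\dot A_s=(e^{\pm s}+z)/(C+z)\simeq1\pm\tau$ and $\ddot A_s=(1+Cz)/(C+z)^2\simeq\dot\tau$. Since $w$ is positive with unit mean,

$$1\pm Y\simeq1\pm\tau,\qquad\dot Y\simeq\dot\tau,\qquad y-x\simeq\tau(s)-\tau(\tilde s).\tag{18}$$

The identity $2\ddot A_s=1-\dot A_s^2+A_s'^2$ gives

$$(1-Y^2)\Gamma=\langle w,A_s'^2\rangle-\langle w,(\dot A_s-Y)^2\rangle.$$

The first term is $\simeq M\dot\tau^2$. The second is $O(\epsilon^2M\dot\tau^2)$, because $\dot A_s-\tau=O(\theta^2\dot\tau)$. Thus $\Gamma\simeq M\dot\tau/2$. Since $D=\int_{\tilde s}^s\Gamma\,ds$,

$$\Lambda\equiv\frac{2D}{y-x}\simeq M.\tag{19}$$

To evaluate (17) we use (7). For $\theta_1^2\neq\theta_2^2$ let

$$d_s=A_s(\theta_1)-A_s(\theta_2)=\int_{z_2}^{z_1}\frac{dz}{C+z}\simeq\tfrac12\dot\tau\,(\theta_2^2-\theta_1^2).$$

Then $\partial_s^2\ln|d_s|$ is the variance of $\dot A_s$ minus the mean of $\ddot A_s$, both with the weight $dz/(C+z)$. So it is $\simeq-\dot\tau$, and

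$$d_s\dot d_{\tilde s}-\dot d_sd_{\tilde s}\simeq d_sd_{\tilde s}\,[\tau(s)-\tau(\tilde s)].$$

Because $W$ is positive, this pointwise relation may be integrated:

$$G\simeq\tfrac1{64}(1-x^2)(1-y^2)(y-x)\,V.\tag{20}$$

It remains to relate $V$ to $M$. On an interval $[-\omega,\omega]$ of the real line, with Lebesgue measure, consider the equations

$$\hat w+k*\hat w={\rm const},\quad\int\hat w=1;\qquad\hat g+k*\hat g=u^2+{\rm const},\quad\int\hat g=0,\tag{21}$$

$$k(u)=-\frac1\pi\sum_{j\ge1}\frac{u^2}{j(j^2+u^2)}.$$

They contain no parameter except $\omega$. We define the function $\mathcal F$ parametrically by

$$\mu=\int u^2\hat w\,du,\qquad\mathcal F(\mu)=\frac1{4\pi}\int u^2\hat g\,du.$$

In Appendix B we show that $\mathcal F$ is analytic, increasing, and strictly convex on $(0,\infty)$, with $\mu\asymp\omega^2$ and $\mu\mathcal F'/\mathcal F\asymp1$. We also show that, for $\omega=\epsilon/2\nu$ and all $\nu>0$,

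$$M\simeq4\nu^2\mu,\qquad V\simeq64\nu^5\mathcal F(\mu).\tag{22}$$

In particular $\Lambda\asymp\epsilon^2$.

Every point with small $\Lambda$ is reached in this way. At fixed $y$, Eq. (18) determines $s$ as a continuous function of $\epsilon$, so $\Lambda$ takes all small values. Moreover, $-\partial\Lambda/\partial x=[4/(1-x^2)-\Lambda]/(y-x)$ is positive for $\Lambda<4$, so these values determine $x$. Combining (19), (20), and (22) gives our first result.

**Result I.** *There is an absolute constant $\Lambda_0>0$ such that, for all $T<T_c$ and all $x,y\in(-1,1)$ with $D>0$ and $\Lambda=2D/(y-x)\le\Lambda_0$,*

$$G=\nu^5(1-x^2)(1-y^2)(y-x)\,\mathcal F\!\left(\frac{\Lambda}{4\nu^2}\right)\left[1+O(\Lambda)\right].\tag{23}$$

*The constant in the error term is absolute.*

### 3.5 Discussion

The kernel $k$ is analytic for $|u|<1$, with $k(u)=-\zeta(3)u^2/\pi+O(u^4)$. Iteration of (21) therefore gives convergent series for small $\omega$:

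$$\mu=\frac{\omega^2}3+\frac{8\zeta(3)}{45\pi}\omega^5+O(\omega^7),\qquad\mathcal F=\frac{2\omega^5}{45\pi}+O(\omega^{10}).$$

So $\mathcal F$ is a convergent series in $\sqrt\mu$ near zero,

$$\mathcal F(\mu)=\frac{2\sqrt3}{5\pi}\mu^{5/2}-\frac{24\zeta(3)}{5\pi^2}\mu^4+O(\mu^5).\tag{24}$$

The first term is the singularity of Bukman and Shore. On the line $x=-y$ it gives $G\approx y(1-y^2)^2\epsilon^5/360\pi$, which agrees with their amplitude. Eq. (23) holds along all of $\ell_+$, uniformly up to its ends.

At fixed $T$ the argument of $\mathcal F$ goes to zero with $D$. Near $T_c$, and away from the ends of $\ell_+$, we have $y-x\asymp\nu$ on $\ell_+$, so the argument is of order $D/\nu^3$. The $5/2$ law is therefore confined to $D\ll(T_c-T)^{3/2}$. This is much smaller than the width $(T_c-T)^{1/2}$ of the coexistence region. At the edge of this window $G$ is of order $(T_c-T)^3$.

The kernel $k$ is a digamma function. It also occurs, with a different driving term, in the hole equation for the $sl(2)$ spin chain [10].

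## 4 Analytic results near $\Delta=1$

Outside the window the gap need not be small, and we expand in

$$\kappa=\nu/\sigma,\qquad\sigma=\sin\epsilon,$$

uniformly for $0<\epsilon<\pi$. Let $m=(x+y)/2$ and $\gamma=\nu/\alpha$. We assume $|m|\le m_0<1$ and $\gamma\ge\gamma_0>0$, and constants may now depend on $m_0$ and $\gamma_0$. We abbreviate $p=\sin(\epsilon/2)$, $c=\cos(\epsilon/2)$, $t=p/c$, and $z_0=\cos\epsilon$.

### 4.1 Finding the leading order

Write $2\nu\mathcal L=\mathcal L_0+2\nu Q$. For $n\ne0$, the operator $\mathcal L_0$ has multiplier $1/|n|$, and $Q$ has multiplier

$$Q_n=\frac1{1-e^{-2\nu|n|}}-\frac1{2\nu|n|},\qquad0\le Q_n-\tfrac12\le\min\left(\tfrac12,\tfrac16\nu|n|\right).$$

Both annihilate constants. Put $g_\psi=\mathcal S\psi/2\nu$. Let $w_0$ and $g^0_\psi$ solve (6) with $\mathcal L_0$ in place of $\mathcal L$.

On even functions, $\mathcal L_0$ has the kernel $-\ln|2(z-z')|$ in the variable $z\in[z_0,1]$. So $w_0$ is the equilibrium measure of this interval. The function $g^0_{A_s}$ is $w_0$ minus the balayage of a unit charge at $z=-C$. Explicitly,

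$$w_0=\sqrt{\frac{1+z}{z-z_0}},\qquad g^0_{A_s}=w_0(1-q_s)=(1-B)w_0+r_s,\qquad r_s=w_0(B-q_s),\tag{25}$$

where

$$q_s=\frac\rho{C+z},\qquad\rho=\sqrt{(C+1)(C+z_0)},\qquad B=\sqrt{\frac{C+1}{C+z_0}}.$$

The function $r_s$ vanishes at the ends of $J$. If $\psi$ is an $s$-derivative of $A_s$, we differentiate (25) and write $g_\psi^0=e_\psi w_0+r_\psi$.

Using $\langle w_0,q_s\rangle=1$, the leading values are

$$Y_0=B\tau,\qquad\Gamma_0=B-1,\qquad B^2-1=t^2(1-Y_0^2),\tag{26}$$

$$G_0=\frac\nu2\,[Y_0(s)-Y_0(\tilde s)]\left[\frac{\rho(s)-\rho(\tilde s)}{\cosh s-\cosh\tilde s}-1\right].\tag{27}$$

The last factor is the average of $(B-1)^2/2B$ with respect to $C$. Since $1-Y_0^2=2c^2/(C+z_0)$, keeping $Y_0$ away from $\pm1$ means $|s|\lesssim c$. We assume this from now on. Then $\Gamma_0\asymp p^2/c$.

### 4.2 Calculating the first correction

The function $w_0$ is not square integrable, so ordinary perturbation theory in $Q$ diverges at the ends of $J$. We avoid the divergence by two exact identities. Pairing the equations (6) for the full and the leading problem gives

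$$\langle w-w_0,\psi\rangle=-2\nu\langle Qw,g^0_\psi\rangle,\qquad\langle\varphi,g_\psi-g_\psi^0\rangle=e_\varphi\langle w-w_0,\psi\rangle-2\nu\langle r_\varphi,Qg_\psi\rangle.\tag{28}$$

For the second identity, the left side first becomes $-2\nu\langle g_\varphi^0,Qg_\psi\rangle$. One then uses $2\nu\langle w_0,Qg_\psi\rangle=\langle w_0-w,\psi\rangle$, which follows by pairing the equation for $g_\psi$ with $w_0-w$.

Let $\varphi$ and $\psi$ be any of the functions $(c\,\partial_s)^jA_s$ with $j\le4$, possibly at different values of $s$. In Appendix C we prove, for small $\kappa$,

$$\begin{gathered}e_\varphi\lesssim p^2/c,\qquad\langle w-w_0,\psi\rangle\lesssim cp^2\kappa^{2/3},\qquad\nu\langle r_\varphi,g^0_\psi\rangle\lesssim p^4\kappa,\\2\nu\langle r_\varphi,Qg_\psi\rangle=\nu\langle r_\varphi,g^0_\psi\rangle+O(p^4\kappa^{4/3}).\end{gathered}\tag{29}$$

It follows that $Y-Y_0\lesssim p^2\kappa^{2/3}$ and $\Gamma-\Gamma_0\lesssim\kappa^{2/3}p^2/c$. In particular $\dot Y>0$.

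Regard $Y$, $\Gamma$, and $G$ as functions of $s/c$ and $\tilde s/c$. By (26)–(29) they are bounded by constants times $1$, $p^2/c$, and $\nu p^4/c$, respectively. The same bounds hold for two derivatives of $Y$ and $\Gamma$, and for three of $G$. Also, $G$ is odd under $s\leftrightarrow\tilde s$, and $\alpha/c\lesssim\kappa$. Taylor expansion about the midpoint of $s$ and $\tilde s$ thus gives

$$m=Y+O(\kappa^2),\qquad D=\alpha\Gamma\,[1+O(\kappa^2)],\qquad G=\frac{\nu\alpha}2\left[\mathcal E+O\!\left(\frac{\kappa^2p^4}{c^2}\right)\right].\tag{30}$$

Here $\mathcal E=\langle\dot A,g_{\dot A}\rangle-\langle A,g_{\ddot A}\rangle$, and from now on all functions are taken at the midpoint.

By (27), the leading value of $\mathcal E$ is $\mathcal E_0=\mathcal E_*(Y_0,\dot Y_0)$, where

$$\mathcal E_*(Y,\dot Y)=\tfrac14(1-Y^2)\Gamma^2.$$

From (28) and (29),

$$\mathcal E-\mathcal E_0=-\dot B\,(Y-Y_0)+(B-1)(\dot Y-\dot Y_0)-\nu\mathcal J+O(\kappa^{4/3}p^4/c^2),$$

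with $\mathcal J=\langle\dot r_s,g^0_{\dot A}\rangle-\langle r_s,g^0_{\ddot A}\rangle$.

We have not calculated $Y-Y_0$ or $\dot Y-\dot Y_0$, and we do not need to. By (26), at $(Y_0,\dot Y_0)$,

$$\frac{\partial\mathcal E_*}{\partial Y}=\tfrac12Y_0(B^2-1)=-\dot B,\qquad\frac{\partial\mathcal E_*}{\partial\dot Y}=B-1.$$

So the first two terms are just the first-order change of $\mathcal E_*$. Its second-order change is $O(\kappa^{4/3}p^4/c^2)$. The integral $\mathcal J$ converges, and it is calculated in Appendix D. We obtain

$$\mathcal E=\mathcal E_*(Y,\dot Y)-\frac\nu{6\pi}\left[(1-Y_0^2)(B^2-1)\right]^{3/2}+O(\kappa^{4/3}p^4/c^2).\tag{31}$$

The middle term is $\asymp\nu t^3\asymp\kappa p^4/c^2$, so it dominates the error. In this term we may replace $Y_0$ by $m$ and $B-1$ by $D/\alpha$, at a relative cost $O(\kappa^{2/3})$.

Finally we eliminate the parameters. By (26), the pair $(Y_0,\ln\Gamma_0)$ is a global coordinate system for $(\epsilon,s)$, and $\kappa\asymp\nu B^{3/2}(B-1)^{-1/2}$. The map from these coordinates to $(m,\ln(D/\alpha))$ is continuous, and differs from the identity by $O(\kappa^{2/3})$. Brouwer's theorem, applied to a box of fixed size, shows that every $(m,D)$ for which

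$$\varkappa\equiv\gamma\,(D+\alpha)^{3/2}D^{-1/2}$$

is small is attained, with $\kappa\asymp\varkappa$. This gives our second result.

**Result II.** *For $|m|\le m_0<1$, $\gamma\ge\gamma_0>0$, and sufficiently small $\varkappa$,*

$$G=\frac\gamma8(1-m^2)D^2-\frac{\gamma^2}{12\pi}\left[(1-m^2)D(D+2\alpha)\right]^{3/2}\left[1+O(\varkappa^{1/3})\right].\tag{32}$$

*The constants depend only on $m_0$ and $\gamma_0$.*

### 4.3 Discussion

Near $T_c$ we have $\gamma\to(\eta-1)/2$, and $\varkappa$ is small precisely when $\nu^3\ll D\ll1$. Result I covers $D\ll\nu$. The two ranges overlap, and together they cover all small $D$ and $\nu$.

Since (32) is uniform in $\nu$, and the free energy is continuous in the vertex energies, we may let $\nu\to0$ at fixed $\eta$, $x$, and $y$. Then $D\to2(y-x)/(1-m^2)+O((y-x)^3)$. Using arrow reversal for $y<x$, we find **at $T=T_c$**

$$\beta F(x,y)=-\frac{\beta\delta}2+\frac{(\eta-1)(x-y)^2}{4(1-m^2)}-\frac{(\eta-1)^2\,|x-y|^3}{6\pi(1-m^2)^{3/2}}+O\!\left(|x-y|^{10/3}\right).\tag{33}$$

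The quadratic term supplies the coefficient that was left undetermined in ref. [4]. The next term shows that a singularity does survive at $T_c$: the free energy is not three times differentiable across the line $x=y$.

The same limit corrects one formula of ref. [4]. The parameters $a,b$ used there at $\Delta=1$ are ours divided by $2\nu$. For $a\to-\infty$ at fixed $b/a$, Eqs. (26) and (29) give $y\to|b|/\sqrt{a^2+b^2}$, in place of the arctangent stated there.

Comparing the two results gives the other end of the scaling function. Take $m=0$, fix $\gamma$ and $\mu=\Lambda/4\nu^2$, and let $\nu\to0$. Then $y-x\sim\alpha/2$, $D\sim\nu^2\alpha\mu$, and $\varkappa\to\mu^{-1/2}$, while the error in (23) vanishes. Hence

$$\mathcal F(\mu)=\frac{\mu^2}4-\frac{\sqrt2}{3\pi}\mu^{3/2}+O(\mu^{4/3})\qquad(\mu\to\infty).\tag{34}$$

Eq. (33) can be checked against the exclusion process. For large $\eta$, a vertex acts as a time step $1/\eta$ of the symmetric process, with current $j=\eta(y-x)/2$ and mobility $\chi=(1-m^2)/2$. The Legendre transform of Eq. (62) of ref. [8] is

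$$\frac{j^2}{2\chi}-\frac{\sqrt2}{3\pi}\frac{|j|^3}{\chi^{3/2}}.$$

Dividing by $\eta$ reproduces both terms of (33) in this limit. The first term of (32) is the six-vertex counterpart of the Gaussian cost in ref. [7]. The second is analogous to the Bogoliubov correction for the weakly interacting Bose gas [11].

## 5 Conclusion

We have rewritten the exact solution of the ferroelectric six-vertex model as a positive quadratic problem on the gap in the root distribution, and used this to follow the conical points until they merge. Below $T_c$, the free energy near the coexistence region is given by Eq. (23). Its scaling function is the same for all vertex energies and all positions on $\ell_+$. It crosses over from the exponent $5/2$ in Eq. (24) to the exponent $2$ in Eq. (34), at a distance of order $(T_c-T)^{3/2}$.

Beyond that distance Eq. (32) applies. Its second term behaves as $D^{3/2}$ for $D\ll\nu$ and as $D^3$ for $D\gg\nu$, and it becomes the cubic singularity of Eq. (33) at $T_c$. We have not treated $T>T_c$, or the ends of $\ell_+$ when $\Lambda$ is not small. The exponent $1/3$ in the error term of (32) is probably not optimal.

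## Appendix A: The expressions for $y$, $h$, and $F(h,y)$

First let $s=b-\nu>0$, and put $U_s(u)=-\ln(1-e^{-s+iu})$. Then

$$p^0=i[\nu+(1-P)U_s],\qquad\xi=(p^0)'=(1-P)\dot U_s.$$

On $J$ we have $U_s=-L_s-i\theta/2+s/2-\ln2$. By (2), the function $(1-P)(R-\dot U_s)$ vanishes on $I$. It has zero mean, and on $J$ its image under $\mathcal L$ is $\dot L_s+{\rm const}$. Hence

$$(1-P)R=\xi+\mathcal S\dot L_s.\tag{A.1}$$

Let $\Pi(u)=p^0(u)+\langle\Theta(u-\cdot),R\rangle$. On $I$ we have $\Pi'=R$ and $\Pi(-u)=-\overline{\Pi(u)}$. The real part of (3) therefore gives $y=1+2\langle R,1\rangle$. With $f$ as in Section 3.1,

$$\langle R,1\rangle=\langle f,\xi\rangle=\langle1-w,\dot U_s\rangle=\tfrac12Y(s)-\tfrac12,$$

so $y=Y(s)$.

Next let $\Upsilon={\rm Im}\,\Pi+2\beta h$ on $I$, and $\Upsilon=0$ on $J$. By (3) this function is continuous, and $\Upsilon'={\rm Im}\,R$. Integration by parts gives ${\rm Im}\,\Pi={\rm Im}\,p^0+P\Upsilon$. Thus

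$$\Xi=(1-P)({\rm Re}\,U_s-\Upsilon)+\nu+2\beta h$$

is continuous and vanishes on $I$. By (A.1), $\Xi'=-\frac12\mathcal SA_s'$. Therefore

$$\nu+2\beta h=\langle\Xi,1\rangle=-\langle\theta,\Xi'\rangle=-H(s).$$

To find the free energy we insert (A.1) into (4), and use $\langle\theta,\mathcal S\dot L_s\rangle=-iH(s)$. There are three cases.

**Case 1: $b>\phi_0$.** Here $\Phi^{\rm R}=\nu+(1-P)U_{\tilde s}$. We have $\langle U_{\tilde s},\xi\rangle=0$, since both factors contain only positive frequencies. Also $\langle U_{\tilde s},\mathcal S\dot L_s\rangle=-\Omega-H(s)/2$. This gives (10).

**Case 2: $\nu<b<\phi_0$.** Here $\Phi^{\rm L}=\nu+(1-P)\tilde U$, with $\tilde U(u)=U_{-\tilde s}(-u)$. On $J$, $\tilde U=-L_{\tilde s}+i\theta/2+{\rm const}$, so $\langle\tilde U,\mathcal S\dot L_s\rangle=-\Omega+H(s)/2$. By (1),

$$\langle\tilde U,\xi\rangle=\ln\frac{1-e^{-\alpha}}{1-e^{-\alpha-2\nu}}=\nu-\ln\eta.$$

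This gives (10) again.

**Case 3: $b<-\nu$.** Put $s=b+\nu<0$. Now

$$p^0(u)=-i[\nu+(1-P)U_{-s}(-u)],\qquad\Phi^{\rm R}(u)=-\nu-(1-P)U_{-\tilde s}(-u).$$

Under $(s,\tilde s)\to(-s,-\tilde s)$, the quantities $Y$ and $\Omega$ are odd and $H$ is even. Repeating the steps of Case 1 gives $y=-Y(s)$, $2\beta h=\nu+H(s)$, and $-\beta F=\frac12\beta\delta+\frac12\nu y+\Omega$. Reversal of the arrows turns this into (10).

The values $s=0$ and $\tilde s=0$ follow by continuity.

## Appendix B: The problem on the line

On functions of zero mean, $1+k*$ has the Fourier multiplier $(1-e^{-|q|})^{-1}$. This lies between $\max(1,1/|q|)$ and $1+1/|q|$. So (21) is uniquely solvable, and the solution is analytic in $\omega$.

Let $\hat{\mathcal S}$ be the analogue of $\mathcal S$, and put $N=\int u\,\hat{\mathcal S}u$. Both $N$ and $4\pi\mathcal F$ are maxima, over $g$ of zero mean, of $2\int\psi g-\int g(g+k*g)$, with $\psi=u$ and $\psi=u^2$ respectively. The bounds on the multiplier and scaling give

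$$N\asymp\min(\omega^2,\omega^3),\qquad\mathcal F\asymp\min(\omega^4,\omega^5).$$

The derivation of (11)–(13) applies here too. With $\hat Z=\hat w(\omega)$ it gives $2\hat Z(\hat{\mathcal S}u)_+=1$, and

$$\frac{d\mu}{d\omega}=4\hat Z^2N,\qquad\frac{dN}{d\omega}=\frac1{2\hat Z^2},\qquad\mathcal F'(\mu)=\frac N{2\pi}.$$

Thus $\mathcal F$ is increasing and strictly convex. Summing $d\mu=2\pi\,d\mathcal F/N$ over dyadic ranges of $\omega$ gives $\mu\lesssim\omega^2$. Monotonicity of $N$ gives $\mu\ge2\pi\mathcal F/N\gtrsim\omega^2$. Hence $\mu\asymp\omega^2$ and $\mu\mathcal F'/\mathcal F\asymp1$.

We now prove (22). With respect to $d\theta/2\pi$, the rescaled line problem has the kernel $k_l(\theta)=(\pi/\nu)k(\theta/2\nu)$. Denote its quantities by a subscript $l$, so that $M_l=4\nu^2\mu$ and $V_l=64\nu^5\mathcal F$.

Poisson summation gives $k_c''(\theta)=\sum_nk_l''(\theta+2\pi n)$. Since $k$ is $-1/\pi$ times the real part of the digamma function at $1+iu$, up to a constant, we have $k''(u)\lesssim1/(1+u^2)$. The even function $k_d=k_c-k_l$ therefore satisfies

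$$k_d''\lesssim1/\nu,\qquad k_d'\lesssim|\theta|/\nu\qquad(|\theta|\le2).$$

Let $g$ have zero mean on $J$, and let $\mathsf g$ be its primitive, supported on $J$. The Poincaré inequality for $H^{1/2}$ and the lower bound on the multiplier give

$$\|\mathsf g\|_{L^1}^2\lesssim\epsilon^2\nu\,\langle g,\mathcal L_lg\rangle.$$

Two integrations by parts then show that $\langle g,k_d*g\rangle\lesssim\epsilon^2\langle g,\mathcal L_lg\rangle$. By the variational formula, $V\simeq V_l$.

Finally, (6) gives $M-M_l=-\langle k_d*w,\mathcal S_l\theta^2\rangle$. We integrate by parts once, and use $(k_d*w)'\lesssim\epsilon/\nu$ and $V_l\lesssim\nu\epsilon^4$. This gives

$$M-M_l\lesssim\frac\epsilon\nu\,\epsilon\,(\nu V_l)^{1/2}\lesssim\epsilon^4.$$

Since $M_l\asymp\epsilon^2$, we have $M\simeq M_l$.

## Appendix C: The estimates for small $\kappa$

Write $|f|_a^2=\sum_{n\ne0}|n|^{2a}|\hat f_n|^2$. We use the coordinate $X=\tan(\theta/2)/t\in[-1,1]$, and put $\varrho=t^2\tau^2$. Then

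$$d\theta=\frac{2t\,dX}{1+t^2X^2},\qquad w_0=\frac1{p\sqrt{1-X^2}},\qquad r_s=\frac{t(1-\tau^2)\sqrt{1-X^2}}{\sqrt{1+\varrho}\,(1+\varrho X^2)},\qquad B=\frac1{c\sqrt{1+\varrho}}.\tag{C.1}$$

For $|s|\lesssim c$, the functions $\tau/c$, $\varrho$, and $c(B-1)/p^2$ are bounded, and so are their derivatives with respect to $s/c$. This gives $e_\psi\lesssim p^2/c$.

**The explicit functions.** We claim that

$$\|w_0-1\|_{L^j}\lesssim c\,\sigma^{1/j-1}\quad(j=\tfrac43,\tfrac32),\qquad|r_\psi|_0\lesssim t\sigma^{1/2},\qquad\|r_\psi'\|_{L^{4/3}}\lesssim t\sigma^{-1/4}.$$

The last bound follows from $dX/d\theta\le1/\sigma$. For $t\le1$ the others follow from $d\theta\asymp\sigma\,dX$. For $t\ge1$, the arc $I$ has length $\asymp\sigma\asymp c$. On $J$ we then use $d\theta\lesssim\sigma\,dX/X^2$, together with

$$w_0-1\lesssim\frac{\sigma^2+X^2}{\sqrt{1-X^2}},\qquad r_\psi-r_\psi|_{X=0}\lesssim tX^2.$$

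The embedding $L^{4/3}\subset H^{-1/4}$ and interpolation now give

$$|w_0|_{-1/4}\lesssim c\,\sigma^{-1/4},\qquad|r_\psi|_a\lesssim t\sigma^{1/2-a}\quad(0\le a\le\tfrac34).\tag{C.2}$$

**The distance from $w$ to $w_0$.** Let

$$\lambda=2\nu\langle w,\mathcal Lw\rangle-\langle w_0,\mathcal L_0w_0\rangle.$$

By (6), $\lambda=2\nu\langle Qw,w_0\rangle$. Since $Q\ge0$, we also have $|w-w_0|_{-1/2}^2\le\lambda$.

The function $w$ minimizes $\langle w,\mathcal Lw\rangle$ at unit mean. As a trial function, take $w_0$ for the gap $\epsilon-\nu$, averaged over translations in $[-\nu,\nu]$. Because $\langle w_0,\mathcal L_0w_0\rangle=-2\ln p$, its $\mathcal L_0$ energy exceeds that of $w_0$ by at most $O(\nu/t)=O(c^2\kappa)$. By Young's inequality and the $L^{3/2}$ bound, its $2\nu Q$ energy is $\lesssim\nu^{2/3}c^2\sigma^{-2/3}$. Hence

$$|w-w_0|_{-1/2}^2\le\lambda\lesssim c^2\kappa^{2/3}.\tag{C.3}$$

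**Proof of (29).** By (28), $\langle w-w_0,\psi\rangle=-\lambda e_\psi-2\nu\langle Qw,r_\psi\rangle$. Moreover,

$$\langle Qw,r_\psi\rangle\lesssim|w-w_0|_{-1/2}|r_\psi|_{1/2}+|w_0|_{-1/4}|r_\psi|_{1/4}\lesssim p.$$

This proves the second bound in (29). Since $g^0_\psi$ has zero mean,

$$\langle r_\varphi,g^0_\psi\rangle\lesssim|e_\psi|\,|w_0|_{-1/4}|r_\varphi|_{1/4}+|r_\varphi|_0|r_\psi|_0\lesssim p^3/c,$$

which proves the third.

For the last bound, let $g=g_\psi-e_\psi w-r_\psi$. It has zero mean, and $(\mathcal L_0+2\nu Q)g=-2\nu Qr_\psi+{\rm const}$ on $J$. Pairing with $g$ gives $|g|_{-1/2}\le2\nu|r_\psi|_{1/2}$. With (C.3) we get $|g_\psi-g_\psi^0|_{-1/2}\lesssim p^2\kappa^{1/3}$. Therefore

$$\nu\langle r_\varphi,Q(g_\psi-g^0_\psi)\rangle\lesssim\nu tp^2\kappa^{1/3}\lesssim p^4\kappa^{4/3}.$$

Finally, $Q_n-\frac12$ is bounded both by $(\nu|n|)^{1/2}$ and by $\nu|n|$. So

$$\nu\langle r_\varphi,(Q-\tfrac12)g_\psi^0\rangle\lesssim\nu^{3/2}|e_\psi|\,|r_\varphi|_{3/4}|w_0|_{-1/4}+\nu^2|r_\varphi|_{1/2}|r_\psi|_{1/2}\lesssim p^4\kappa^{3/2}.$$

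## Appendix D: The integral $\mathcal J$

From (25),

$$\mathcal J=\left\langle r_s^2,\ \partial_s\frac{\dot q_s}{B-q_s}\right\rangle,\qquad\frac{\dot q_s}{B-q_s}=\frac{\sinh s}{C+z}-\frac{(1-z_0)\,\tau}{2(z-z_0)}.$$

In the variables (C.1) this becomes

$$\mathcal J=\frac{t^3(1-\tau^2)^3}{2\pi(1+\varrho)}\int_{-1}^1\left[\frac{(1-X^2)(1-\varrho X^2)}{(1+\varrho X^2)^4}-\frac1{2(1+\varrho X^2)^2}\right]dX.$$

The integrand is the derivative of $[3X+(\varrho-2)X^3]/[6(1+\varrho X^2)^3]$, so the integral is $1/[3(1+\varrho)^2]$. Using $1-Y_0^2=(1-\tau^2)/(1+\varrho)$ and (26),

$$\mathcal J=\frac{t^3(1-Y_0^2)^3}{6\pi}=\frac1{6\pi}\left[(1-Y_0^2)(B^2-1)\right]^{3/2}.$$
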